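\documentclass[aps,pra,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\def\ra{\rangle}
\def\la{\langle}
\def\tr{\mathrm{tr}}
\def\CC{\mathcal{C}}
\def\BB{\mathcal{B}}
\def\NN{\mathcal{N}}
\def\done{\hfill\rule{1ex}{1ex}}
\begin{document}

\title{Concurrence of Quantum States from Covariance Matrices and Witness Spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a closed-form lower bound of concurrence from the covariance matrix. It is never smaller than the bound of Li, Fei and Wang or its recent refinement in arXiv:2612.06679. If both local dimensions are at least three, it is strictly larger on every PPT state that these bounds detect, and the ratio is unbounded as the dimension grows. For the Tiles state the estimate rises from $0.0555$ to $0.23$. The main tool is a sharp, dimension-independent inequality between the concurrence and an arbitrary entanglement witness. We also determine when the earlier bound is attained in these dimensions, and give filtered and multipartite bounds.
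\end{abstract}

\maketitle

Entanglement is the resource behind teleportation, dense coding and many other quantum protocols \cite{review}. One therefore wants to know whether a given state is entangled, and by how much. The concurrence \cite{rungta} is a standard measure for this purpose, but its definition contains a minimization over all pure state decompositions. Formulae are known for two qubits \cite{wootters} and for special families such as isotropic and Werner states \cite{caves,werner}. In general one relies on lower bounds.

Most such bounds start from a separability criterion. The positive partial transposition (PPT) and realignment criteria \cite{peres,ccnr} give the bound of Chen, Albeverio and Fei \cite{caf}. Local uncertainty relations \cite{hofmann} give that of de Vicente \cite{vicente}. The latter was optimized over the local observables in \cite{zhang} and, by means of covariance matrices \cite{cmc}, by Li, Fei and Wang \cite{lfw}. Further bounds came from covariance matrices \cite{gg}, bordered realignment matrices \cite{shisun} and symmetric measurements \cite{sym,xie}. Recently Wang, Ma, Zhang and Chen \cite{wmzc} obtained a bound from the enhanced realignment criterion \cite{zzzg}. They proved that it dominates the realignment bound and those of \cite{vicente,zhang,sym}, and asked which mixed states attain it.

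Entanglement witnesses offer a second route \cite{breuer}. The best bound for a given witness is a Legendre transform \cite{legendre}, which requires a global optimization. Explicit bounds are known for witnesses built from a projector \cite{fidelity}, and in terms of the spectral width \cite{sun} or the Hilbert--Schmidt norm \cite{shi} of a general witness.

In this letter we combine the two routes. We first bound the concurrence sharply in terms of the mean value and the extreme eigenvalues of a witness. Applied to the covariance matrix, this leads to our main result, Theorem 2, which improves the bounds of \cite{lfw,wmzc}. It also answers the question of \cite{wmzc} for entangled states in local dimensions at least three. Local filters and multipartite systems are treated afterwards.

Let us fix the notation. Let $\rho$ be a state on $\mathcal H^A_M\otimes\mathcal H^B_N$, $2\le M\le N$, with reduced states $\rho_A,\rho_B$. Let $\{A_i\}$, $\{B_j\}$ be orthonormal bases of local observables. The off-diagonal block of the covariance matrix is
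$C_{ij}=\la A_i\otimes B_j\ra-\la A_i\ra\la B_j\ra$.
We write $\|\cdot\|_{KF}$ for the sum of the singular values and $\|\cdot\|_{HS}$ for the Hilbert--Schmidt norm, and set
\[
s_A=1-\tr\rho_A^2,\qquad s_B=1-\tr\rho_B^2,\qquad f(\rho)=\|C\|_{KF}-\sqrt{s_As_B}.
\]
Separable states have $f\le0$ \cite{zzzg}.

For a unit vector with Schmidt decomposition $|\psi\ra=\sum_{i=1}^Mx_i|e_ie_i'\ra$, put
\[
E=\sum_{i\ne j}x_i^2x_j^2=1-\sum_ix_i^4,\qquad \NN(\psi)=\sum_{i\ne j}x_ix_j\le M-1 .
\]
Its concurrence is $\CC(\psi)=\sqrt{2E}$. For a mixed state, $\CC(\rho)$ is the minimum of $\sum_kp_k\CC(\psi_k)$ over all decompositions $\rho=\sum_kp_k|\psi_k\ra\la\psi_k|$. Theorem 1 of \cite{lfw} reads
\begin{equation}\label{old}
\CC(\rho)\ge\frac{2\|C\|_{KF}-s_A-s_B}{\sqrt{2M(M-1)}},
\end{equation}
and the stronger bound of \cite{wmzc} is
\begin{equation}\label{best}
\CC(\rho)\ge\BB(\rho)\equiv\frac{f(\rho)}{\sqrt{M(M-1)/2}} .
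\end{equation}
The comparison argument of \cite{wmzc} also covers the bound of \cite{xie}, if its last step is replaced by the superadditivity of $\|X^{1/2}Y^{1/2}\|_{KF}$ in the pair $(X,Y)$.

The denominator in (\ref{best}) is dictated by maximally entangled states and is too large for most others. To replace it we define, for $a,b>0$ and $0\le z\le a$,
\begin{equation}\label{g}
g_{a,b}(z)=
\begin{cases}
\dfrac{2\big[(b-a+2z)\sqrt{ab}-(b-a)\sqrt{(a-z)(b+z)}\,\big]}{(a+b)^2}, & a\le b,\\[4mm]
\dfrac{z}{\sqrt{a(a+b)/2}}, & a\ge b,
\end{cases}
\end{equation}
and $g_{a,b}(z)=0$ for $z<0$. This function is convex and nondecreasing. For $a\le b$ its right derivative at zero is $1/\sqrt{ab}$, so that $g_{a,b}(z)\ge z/\sqrt{ab}$.

{\sf [Theorem 1]} Let $W$ be an observable with nonnegative mean value on all product states, and let $-aI\le W\le bI$ with $a,b>0$. Then, in any finite dimensions,
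\begin{equation}\label{wit}
\CC(\rho)\ge g_{a,b}(z),\qquad z=-\tr(\rho W).
\end{equation}
If $a\le b$ or $a/b$ is an integer, this is the best possible bound in terms of $a,b,z$. In all other cases it is best possible up to a factor $\sqrt{9/8}$.

{\sf [Proof]} By convexity it suffices to treat a pure state $\psi$ with $z>0$. Put
\[
\Pi=\frac{bI-W}{a+b},\qquad h=\frac b{a+b},\qquad t=\la\psi|\Pi|\psi\ra=\frac{b+z}{a+b}.
\]
Then $0\le\Pi\le I$, and $\la\Pi\ra\le h$ on product states. Let $y_i=|\la e_ie_i'|\Pi|\psi\ra|/\sqrt t$. The Cauchy--Schwarz inequality for the form $\Pi$, the relation $\Pi^2\le\Pi$ and the Schmidt decomposition give, respectively,
\begin{equation}\label{y}
y_i^2\le h,\qquad \sum_iy_i^2\le1,\qquad \sqrt t\le\sum_ix_iy_i .
\end{equation}

{\it The case $a\le b$.} Write $h=\cos^2\alpha$ and $t=\cos^2\beta$, with $0\le\beta<\alpha\le\pi/4$. Add one coordinate to make $y$ a unit vector, and extend $x$ by zero. By (\ref{y}), $y$ makes an angle at least $\alpha$ with each of the first $M$ axes and at most $\beta$ with $x$. Hence $x_i^2\le c\equiv\cos^2(\alpha-\beta)$ for all $i$. Since $c\ge1/2$, the vector $(x_i^2)$ is majorized by $(c,1-c,0,\dots)$. Therefore
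\[
\CC(\psi)\ge2\sqrt{c(1-c)}=\sin2(\alpha-\beta)=g_{a,b}(z).
\]

{\it The case $a>b$.} Let $K=1/h>2$. We claim that
\begin{equation}\label{claim}
D\equiv\Big(\sum_ix_iy_i\Big)^2-1\le\sqrt{K(K-1)E}
\qquad\text{if } |y_i|\le1,\ \sum_iy_i^2\le K .
\end{equation}
Applied to $\sqrt K$ times the vector in (\ref{y}), this gives $z/b=t/h-1\le\sqrt{a(a+b)E}/b$, which is (\ref{wit}).

To prove (\ref{claim}), discard the vanishing $x_i$ and let $y$ maximize $\sum_ix_iy_i$. Then $y_i\ge0$. Call the $k$ indices with $y_i=1$ the head and the others the tail. Put
\[
S=\sum_{\rm head}x_i,\quad R^2=\sum_{\rm head}x_i^2,\quad u=S^2-R^2,\quad
r^2=\sum_{\rm tail}x_i^2,\quad m=\sum_{\rm tail}y_i^2 .
\]
We have $E=E_1+2R^2r^2+E_2$, where $E_1$ and $E_2$ collect the pairs inside the head and inside the tail. By Cauchy--Schwarz, $u\le\sqrt{k(k-1)E_1}$ and $S\le\sqrt kR$. If the tail is empty, then $D=u$ and $k\le K$, so (\ref{claim}) holds.

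Otherwise small changes of the tail of $y$ are restricted only by the norm condition. Maximality then forces $k+m=K$, and the tail of $y$ is proportional to that of $x$. Thus
\begin{equation}\label{D}
D=u+2\sqrt m\,Sr+(m-1)r^2 .
\end{equation}
If $m\ge1$, we use $x_i^2\le r^2/m$ on the tail to get $E_2\ge(1-1/m)r^4$. Hence
\[
D\le\sqrt{k(k-1)}\sqrt{E_1}+\sqrt{2km}\sqrt{2R^2r^2}+\sqrt{m(m-1)}\sqrt{E_2}.
\]
The squares of the three coefficients add up to $K(K-1)$, and (\ref{claim}) follows.

If $m<1$, then $k\ge2$. Put $d=1-m$ and write $q=S^2/R^2=1+(k-1)w$ with $0\le w\le1$. Note that $w/q\le1/k$ and $u=(k-1)wR^2$. For $\epsilon=dw/(2q)$ we have
\[
2\epsilon\sqrt m\,Sr\le dr^2+\frac{\epsilon^2mS^2}{d}\le dr^2+\frac{md}{4k(k-1)}\,u .
\]
Inserting this in (\ref{D}) gives
\[
D\le\Big(1+\frac{md}{4k(k-1)}\Big)\sqrt{k(k-1)}\sqrt{E_1}+(1-\epsilon)\sqrt{2mq}\sqrt{2R^2r^2}.
\]
Here $(1-\epsilon)^2q=q-dw+d^2w^2/(4q)\le k-d+d/8$. So the squares of the two coefficients add up to at most
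\[
k(k-1)+\frac{md}2+\frac{md}{32}+2m\Big(k-\frac{7d}8\Big)\le k(k-1)+2km-md=K(K-1).
\]
This proves (\ref{claim}).

{\it Optimality.} Take $W=bI-(a+b)|\phi\ra\la\phi|$, where the largest squared Schmidt coefficient of $\phi$ is $h$. For $a\le b$, equality holds with $|\phi\ra=\cos\alpha|00\ra+\sin\alpha|11\ra$ and $|\psi\ra=\cos(\alpha-\beta)|00\ra+\sin(\alpha-\beta)|11\ra$.

For $a>b$, give $\phi$ the squared Schmidt coefficients $(h,\dots,h,\delta)$ with $0\le\delta<h$, and let $|00\ra$ be its first Schmidt term. The state $\rho=\frac za|\phi\ra\la\phi|+(1-\frac za)|00\ra\la00|$ has $-\tr(\rho W)=z$ and
\[
\CC(\rho)\le\frac za\,\CC(\phi)=g_{a,b}(z)\sqrt{1+\frac{\delta(h-\delta)}{1-h}}\le\sqrt{\frac98}\;g_{a,b}(z).
\]
If $a/b$ is an integer, then $\delta=0$. \done

Sun et al. \cite{sun} obtained $\CC(\rho)\ge\sqrt2\,z/(a+b)$ from the same data. Inequality (\ref{wit}) is strictly stronger for every $z>0$, by an unbounded factor as $a/b\to0$. The bounds of \cite{fidelity} concern the case that $\Pi$ is a projector and read $\sqrt{2/(M(M-1))}\,z/b$. Theorem 1 replaces the dimension $M$ in them by $\max\{2,1/h\}\le M$.

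We now attach a witness to the covariance matrix. Suppose $f(\rho)>0$. Then $\rho$ is not a product state, so $s_A,s_B>0$. The singular value decomposition of $C$ gives
\[
\rho-\rho_A\otimes\rho_B=\sum_k\xi_k\,\widetilde A_k\otimes\widetilde B_k,\qquad \xi_k>0,
\]
with orthonormal families of observables $\widetilde A_k$ and $\widetilde B_k$. Put $\tau=\sqrt{s_B/s_A}$ and $L_A=(1+\tr\rho_A^2)I-2\rho_A$, define $L_B$ likewise, and let
\begin{equation}\label{W}
W_\rho=\frac\tau2L_A\otimes I+\frac1{2\tau}I\otimes L_B
-\sum_k\big(\widetilde A_k-\la\widetilde A_k\ra_\rho I\big)\otimes\big(\widetilde B_k-\la\widetilde B_k\ra_\rho I\big).
\end{equation}
This operator has no free parameters. It is a linearization of the criterion $f\le0$, and witnesses of this kind were introduced in \cite{sarbicki}. We make use of its spectrum.

{\sf [Theorem 2]} Let $f=f(\rho)>0$, and let $-a$ and $b$ be the smallest and largest eigenvalues of $W_\rho$. Then $f\le a\le M-1$, $b>0$, and
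\begin{equation}\label{main}
\CC(\rho)\ge\max\left\{g_{a,b}(f),\ \frac{f}{\sqrt{M-1+(M-2)a/2}}\right\}\ge\BB(\rho).
\end{equation}
For $M\ge3$ the second inequality is strict unless $W_\rho=I-M|\Phi\ra\la\Phi|$ for a maximally entangled state $\Phi$. In particular, it is strict whenever $\rho$ is PPT or $s_A\ne s_B$.

{\sf [Proof]} From $\tr(\rho_AL_A)=s_A$ and $\tr(\rho_BL_B)=s_B$ we get $\tr(\rho W_\rho)=-f$, so $a\ge f$.

Let $T(X)=\sum_k\tr(\widetilde A_kX)\widetilde B_k$. This map is an isometry on the span of the $\widetilde A_k$ and vanishes on its orthogonal complement. For pure states $\sigma_A,\sigma_B$ put $\Delta_A=\sigma_A-\rho_A$ and $\Delta_B=\sigma_B-\rho_B$. Since $\tr(\sigma_AL_A)=\|\Delta_A\|_{HS}^2$, and likewise for $B$,
\begin{equation}\label{prod}
\tr[(\sigma_A\otimes\sigma_B)W_\rho]=\frac1{2\tau}\|\Delta_B-\tau T(\Delta_A)\|_{HS}^2
+\frac\tau2\Big(\|\Delta_A\|_{HS}^2-\|T(\Delta_A)\|_{HS}^2\Big)\ge0 .
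\end{equation}
Hence $\tr W_\rho\ge0$ and $b>0$, and Theorem 1 gives $\CC(\rho)\ge g_{a,b}(f)$.

For the other term we first estimate the witness in a Schmidt basis, as in \cite{breuer,vicente}. For $i\ne j$,
\[
\la e_ie_i'|W_\rho|e_je_j'\ra=-\sum_k\la e_i|\widetilde A_k|e_j\ra\la e_i'|\widetilde B_k|e_j'\ra ,
\]
which has modulus at most one by the Cauchy--Schwarz and Bessel inequalities. Therefore
\begin{equation}\label{zn}
z(\psi)\equiv-\la\psi|W_\rho|\psi\ra\le\NN(\psi)-\sum_ix_i^2\la e_ie_i'|W_\rho|e_ie_i'\ra\le\NN(\psi).
\end{equation}
In particular $a\le M-1$.

Next we show that every pure state satisfies
\begin{equation}\label{phi}
\CC(\psi)\ge\varphi(\NN(\psi)),\qquad \varphi(z)=\frac z{\sqrt{M-1+(M-2)z/2}} .
\end{equation}
We compare $x$ with the vector $(u,v,\dots,v)$, $u\ge v\ge0$, that has the same sum and the same norm, and hence the same $\NN$. This extremal vector is known from \cite{caves}. Each $x_i$ obeys $(\sum_jx_j-x_i)^2\le(M-1)(1-x_i^2)$, and $u$ is the larger root of the corresponding equation. Thus $x_i\le u$, and
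\[
\sum_i(x_i-v)^2(x_i-u)(x_i+u+2v)\le0 .
\]
The quartic has no cubic term, and the sum vanishes for the comparison vector. Hence $\sum_ix_i^4\le u^4+(M-1)v^4$. With $l=M-2$ and $r=v/u$ we obtain
\[
\NN=(l+1)r(2+lr)u^2,\qquad E\ge(l+1)r^2(2+lr^2)u^4,\qquad u^{-2}=1+(l+1)r^2 .
\]
Inequality (\ref{phi}) says that $\NN^2\le E\,[2(l+1)+l\NN]$. It now follows from the identity
\[
(2+lr^2)\big[2+lr(2+lr)u^2\big]-(2+lr)^2=l(l+2)r^2(1-r)^2u^2\ge0 .
\]

The function $\varphi$ is increasing for $z\ge0$, and $z(\psi)\le a$. So (\ref{zn}) and (\ref{phi}) give
\[
\CC(\psi)\ge\frac{z(\psi)}{\sqrt{M-1+(M-2)a/2}},
\]
which is trivial if $z(\psi)<0$. Averaging over an optimal decomposition of $\rho$ completes the first inequality in (\ref{main}). The second follows from $a\le M-1$, and it is strict if $M\ge3$ and $a<M-1$.

Finally let $a=M-1$, with eigenvector $\Phi$. By (\ref{zn}), $\NN(\Phi)=M-1$, so $|\Phi\ra=M^{-1/2}\sum_i|ii\ra$ in suitable bases. We use these bases to regard $\mathcal H^A_M$ as a subspace of $\mathcal H^B_N$. For every unit vector $e$, with complex conjugate $\bar e$, the product $|e\bar e\ra$ occurs in a Schmidt decomposition of $\Phi$. Equality in (\ref{zn}) therefore makes (\ref{prod}) vanish whenever $\sigma_B=\sigma_A^T$.

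Differences of pure states span the traceless observables. On these, $T$ is consequently an isometry and $\tau T$ is the transposition. So $\tau=1$, and $\Delta_B=T(\Delta_A)$ gives $\rho_B=\rho_A^T$. For arbitrary pure $\sigma_A,\sigma_B$, (\ref{prod}) now equals $1-\tr(\sigma_A^T\sigma_B)$. This means that $W_\rho=I-M|\Phi\ra\la\Phi|$. In this case $s_A=s_B$, and $f>0$ gives $\la\Phi|\rho|\Phi\ra>1/M$, which is impossible for a PPT state. \done

To evaluate (\ref{main}) one needs the block $C$, the local mean values and the extreme eigenvalues of one Hermitian matrix. No measurements beyond those for (\ref{old}) are required. The theorem also shows when (\ref{best}) is an equality.

{\sf [Corollary]} Let $M\ge3$ and let $\rho$ be entangled. Then $\CC(\rho)=\BB(\rho)$ if and only if, in suitable local bases,
\begin{equation}\label{sat}
\rho=p_0|\Phi\ra\la\Phi|+\sum_{k\ge1}p_k|v_k\bar v_k\ra\la v_k\bar v_k|,\qquad
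|\Phi\ra=\frac1{\sqrt M}\sum_{i=1}^M|ii\ra ,
\end{equation}
with unit vectors $v_k\in\mathcal H_M^A$ and probabilities $p_k$, $p_0>0$.

{\sf [Proof]} Suppose $\CC(\rho)=\BB(\rho)$. Then $f>0$, and $W_\rho=I-M|\Phi\ra\la\Phi|$ by Theorem 2. By (\ref{zn}) and (\ref{phi}), each member $\psi$ of an optimal decomposition satisfies
\[
z\le\NN\le\sqrt{M-1+(M-2)\NN/2}\;\CC(\psi)\le\sqrt{M(M-1)/2}\;\CC(\psi).
\]
The two ends have the same average, so $z=\NN\in\{0,M-1\}$. The value $M-1$ forces $\psi=\Phi$ up to a phase. The value $0$ forces a product vector with $|\la\Phi|\psi\ra|^2=1/M$, that is, $|v\bar v\ra$.

For the converse, $\sum_kA_k\otimes A_k^T=M|\Phi\ra\la\Phi|$ and $\|C\|_{KF}\ge\sum_kC_{kk}$ with $B_k=A_k^T$ give
\begin{equation}\label{fid}
f(\rho)\ge M\la\Phi|\rho|\Phi\ra-1\qquad\text{whenever }\rho_B=\rho_A^T .
\end{equation}
For (\ref{sat}) this yields $f\ge(M-1)p_0$. Hence $\BB(\rho)\ge p_0\,\CC(\Phi)\ge\CC(\rho)$. \done

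The PPT bound of \cite{caf} improves in the same way. Let $P_-\ne0$ project onto the negative eigenspace of $\rho^{T_A}$. The operator $2P_-^{T_A}$ is nonnegative on product states. It also satisfies $z(\psi)\le\NN(\psi)$, because $\||\psi\ra\la\psi|^{T_A}\|_{KF}=1+\NN(\psi)$. So the first inequality in (\ref{main}) holds with the extreme eigenvalues of $2P_-^{T_A}$ and with $\|\rho^{T_A}\|_{KF}-1$ in place of $f$, and again $a\le M-1$. For entangled Werner states this operator is $2/M$ times the swap $V$. The bound becomes $-\tr(\rho V)$, the exact value in every dimension \cite{werner}.

Our first example is the Tiles state \cite{bennett}, which was the test case in \cite{lfw}. It is the normalized projector onto the orthogonal complement of the five vectors
\begin{gather*}
|0\ra(|0\ra-|1\ra),\quad(|0\ra-|1\ra)|2\ra,\quad|2\ra(|1\ra-|2\ra),\quad(|1\ra-|2\ra)|0\ra,\\
(|0\ra+|1\ra+|2\ra)^{\otimes2}.
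\end{gather*}
Put $|\pm\ra=(|0\ra\pm|2\ra)/\sqrt2$ and $S_{uv}=(|u\ra\la v|+|v\ra\la u|)/\sqrt2$. On each side only the observables $(I-3|1\ra\la1|)/\sqrt6$, $S_{+1}$, $S_{02}$, $S_{+-}$, $S_{1-}$ contribute. Their mean values are $(-\sqrt6/24,\,1/12,\,-\sqrt2/12,\,0,\,0)$, so $s_A=s_B=61/96$, and
\[
C=\Big(-\frac H4\Big)\oplus\frac1{4\sqrt2}\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
H=\frac1{72}\begin{pmatrix}-21&-13\sqrt6&2\sqrt3\\-13\sqrt6&34&14\sqrt2\\2\sqrt3&14\sqrt2&20\end{pmatrix}.
\]
The characteristic polynomial of $H$ is $x^3-\frac{11}{24}x^2-\frac{13}{36}x+\frac1{12}$. Its only negative root is $-0.52698$, with eigenvector $(0.87336,\,0.44255,\,-0.20344)$. Thus $f=0.09621$, and both (\ref{old}) and (\ref{best}) give $0.0555$.

The operator $W_\rho$ splits into blocks on the orthonormal sets
\begin{gather*}
\Big\{|{+}{+}\ra,\ |11\ra,\ \tfrac{|{+}1\ra+|1{+}\ra}{\sqrt2}\Big\},\qquad
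\Big\{\tfrac{|{+}1\ra-|1{+}\ra}{\sqrt2},\ |{-}{-}\ra\Big\},\\
\Big\{\tfrac{|{+}{-}\ra+\eta|{-}{+}\ra}{\sqrt2},\ \tfrac{|1{-}\ra+\eta|{-}1\ra}{\sqrt2}\Big\},\qquad\eta=\pm i .
\end{gather*}
To four decimals the blocks are
\begin{gather*}
\begin{pmatrix}1.7797&0.3041&-0.3800\\0.3041&0.1246&0.4395\\-0.3800&0.4395&1.1134\end{pmatrix},\qquad
\begin{pmatrix}0.5051&-0.7071\\-0.7071&0.6702\end{pmatrix},\\
\begin{pmatrix}0.3077&-0.4487-\eta/2\\-0.4487+\eta/2&0.8699\end{pmatrix}.
\end{gather*}
Their principal minors show that $-0.14\,I\le W_\rho\le1.96\,I$. Therefore
\[
\CC(\rho)\ge g_{0.14,\,1.96}(0.0962)>0.23,
\]
more than four times the earlier value. With the same witness, the bound of \cite{sun} is $0.065$.

In the second example (\ref{main}) nearly determines the concurrence of a family of bound entangled states. Let $M=N=4$. For a two-qubit Pauli operator $P$ put $|\Phi_P\ra=(P\otimes I)|\Phi\ra$. Let $\Pi$ project onto the span of the $\Phi_P$ with $P$ in
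\[
\mathcal S=\{II,\ IZ,\ XI,\ IX,\ ZX,\ YZ\},
\]
and set $\rho_t=t\,\Pi/6+(1-t)(I-\Pi)/10$ for $3/4<t\le1$. States of this type, and their tensor powers, have been studied in \cite{bell}.

Let $\chi(P,Q)=\pm1$ according as $P$ and $Q$ commute or anticommute. Then $\Pi=\frac1{16}\sum_Qc_Q\,Q\otimes Q^T$ with $c_Q=\sum_{P\in\mathcal S}\chi(P,Q)$. Up to phases, the 15 products of two distinct elements of $\mathcal S$ are the 15 nontrivial Pauli operators. Hence $c_Q^2=6-2=4$ for $Q\ne II$.

As $YZ$ is the only antisymmetric element of $\mathcal S$, the eigenvalue of $\Pi^{T_B}$ on $\Phi_Q$ is $\pm[c_Q-2\chi(YZ,Q)]/4\in\{0,\pm1\}$. Since $\tr\,\Pi^{T_B}=\tr[(\Pi^{T_B})^2]=6$, the value $-1$ does not occur. So $\Pi^{T_B}$ is a projector and every $\rho_t$ is PPT.

From (\ref{W}) we find $W_{\rho_t}=\frac32I-2\Pi$, so $a=\frac12$, $b=\frac32$ and $f=2t-\frac32$. With $\theta=\pi/6-\arccos\sqrt t$ we have
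\begin{equation}\label{two}
\sin2\theta\le\CC(\rho_t)\le\sin2\theta\,\sqrt{1+\tfrac13\tan^2\theta}\,.
\end{equation}
The lower bound is (\ref{main}).

For the upper bound, note that the last five elements of $\mathcal S$, read cyclically, commute exactly when they are neighbours. It follows that there are ten triples $\{P_1,P_2,P_3\}\subset\mathcal S$ for which the Pauli operators $U\propto P_1P_2$ and $U'\propto P_1P_3$ commute. Each element of $\mathcal S$ lies in five of them, and $P_1P_2P_3$ runs through the ten Pauli operators outside $\mathcal S$. For each triple the vector
\[
\Big(P_1\big[\sqrt{t/3}\,(I+U+U')+\sqrt{1-t}\,UU'\big]\otimes I\Big)|\Phi\ra
\]
has one Schmidt coefficient $\cos\theta$ and three equal to $\sin\theta/\sqrt3$. Its concurrence is the right side of (\ref{two}). Averaging over the local unitaries $Q\otimes\bar Q$ and over the ten triples produces $\rho_t$, which proves (\ref{two}).

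The two sides of (\ref{two}) differ by less than $6\%$, and their ratio tends to one as $t\to3/4$. At $t=1$ they give $0.866\le\CC\le0.913$, whereas (\ref{old}) and (\ref{best}) give $0.204$.

The gain is unbounded in high dimensions. The PPT state $\rho_1^{\otimes\ell}$ has $M=4^\ell$ and witness $I-(2\Pi-\frac12I)^{\otimes\ell}$. Thus $f=a=(3/2)^\ell-1$ and $b=1+\frac13(3/2)^\ell$. For $\ell\ge3$ we get
\[
\CC(\rho_1^{\otimes\ell})\ge\sqrt{\tfrac32\big[1-(2/3)^\ell\big]},\qquad\text{while}\qquad
\BB(\rho_1^{\otimes\ell})<2\,(3/8)^\ell .
\]
The earlier bound tends to zero. The new one tends to $\sqrt{3/2}$, and no state has concurrence above $\sqrt2$.

For pure states of full Schmidt rank one has $a=M-1$, so the second term in (\ref{main}) brings no gain. There local filters help. Their use for two qubits was pointed out in \cite{gg}, and the following form holds in all dimensions.

{\sf [Theorem 3]} Let $F$ and $G$ be local operators of rank at least two, with singular values $\mu_1\ge\dots\ge\mu_M$ and $\nu_1\ge\dots\ge\nu_N$. Write $(F\otimes G)\rho(F\otimes G)^\dag=p\rho'$, with $p>0$ and $\tr\rho'=1$. Then
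\begin{equation}\label{filt}
\CC(\rho)\ge\frac{p\,f(\rho')}{\kappa},\qquad \kappa^2=\sum_{i<j\le M}(\mu_i\nu_i\mu_j\nu_j)^2 .
\end{equation}
For identity filters this is (\ref{best}). For $F=\rho_A^{1/4}$ and $G=\rho_B^{1/4}$ it is an equality on every entangled pure state.

{\sf [Proof]} We may assume $f(\rho')>0$. Let $\Psi$ be the coefficient matrix of a unit vector $\psi$, and $\wedge^2\Psi$ the matrix of its $2\times2$ minors. The latter has singular values $x_ix_j$, $i<j$. Hence $\CC(\psi)=2\|{\wedge^2}\Psi\|_{HS}$ and $\NN(\psi)=2\|{\wedge^2}\Psi\|_{KF}$.

The vector $\psi'=(F\otimes G)\psi$ has the matrix $\Psi'=F\Psi G^T$. Choose an $N\times M$ isometry $J$ with $\Psi'J=(\Psi'\Psi'^\dag)^{1/2}$. By (\ref{zn}), homogeneity and the Cauchy--Binet formula,
\[
-\la\psi'|W_{\rho'}|\psi'\ra\le2\|{\wedge^2}\Psi'\|_{KF}
=2\,\tr\big[(\wedge^2\Psi)\,{\wedge^2}(G^TJF)\big]\le\CC(\psi)\,\|{\wedge^2}(G^TJF)\|_{HS}.
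\]
By Horn's inequality \cite{bhatia}, the product of the $k$ largest singular values of $G^TJF$ is at most $\prod_{i\le k}\mu_i\nu_i$ for every $k$. The function $\sum_{i<j}e^{2t_i+2t_j}$ is symmetric, convex and increasing, so it preserves this weak majorization of the logarithms. Thus $\|{\wedge^2}(G^TJF)\|_{HS}\le\kappa$, with vanishing singular values covered by continuity. Averaging over an optimal decomposition of $\rho$ gives (\ref{filt}).

For $|\psi\ra=\sum_ix_i|ii\ra$ the stated filters give $|\psi'\ra=\sum_ix_i^2|ii\ra$ and $\kappa^2=E/2$. By (\ref{fid}), $p\,f(\rho')\ge E$. So the right side of (\ref{filt}) reaches $\sqrt{2E}=\CC(\psi)$. \done

We turn to $n$ parties. The criteria of \cite{lfw} test the two-body blocks of the covariance matrix one at a time, and exclude separability with respect to fixed partitions. Those of \cite{ghg} exclude full separability. Because Theorem 1 does not depend on the dimension, the same blocks can also quantify genuine multipartite entanglement. We use the measure $\CC_{GME}$ of \cite{ma}, the convex roof of the smallest concurrence over all bipartitions.

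Choose a connected graph on the parties such that $f_{ij}=f(\rho_{ij})>0$ for the reduced state on each edge $ij$. Let $\lambda$ be the least number of edges that cross a bipartition, so that $\lambda=n-1$ for the complete graph. Let $-a_{ij}$ and $b_{ij}$ be the extreme eigenvalues of $W_{\rho_{ij}}$, and let $\omega$ be the largest of the ratios $b_{ij}/a_{ij}$.

{\sf [Theorem 4]} For arbitrary local dimensions,
\begin{equation}\label{gme}
\CC_{GME}(\rho)\ge g_{1,\omega}\Big(1-\frac1\lambda\sum_{\text{edges }ij}\Big[1-\frac{f_{ij}}{a_{ij}}\Big]\Big).
\end{equation}

{\sf [Proof]} For a pure state $\psi$ put $\delta_{ij}=1+\la\psi|W_{\rho_{ij}}|\psi\ra/a_{ij}\ge0$, and let $\delta$ be the sum of the $\delta_{ij}$ over all edges. Any bipartition is crossed by at least $\lambda$ edges, and hence by one with $\delta_{ij}\le\delta/\lambda$. The operator $W_{\rho_{ij}}/a_{ij}$ is nonnegative on product states across this bipartition, and its spectrum lies in $[-1,\omega]$. By Theorem 1, the concurrence across the bipartition is at least $g_{1,\omega}(1-\delta/\lambda)$. This is a convex function of $|\psi\ra\la\psi|$ and does not depend on the bipartition, so (\ref{gme}) follows. \done

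For instance, the totally antisymmetric state of three qutrits has $W_{\rho_{ij}}=I/3+V$, $f_{ij}=a_{ij}=2/3$ and $\omega=2$. Its two-body covariances alone give $\CC_{GME}\ge2\sqrt2/3\approx0.94$. The exact value is $2/\sqrt3\approx1.15$.

We have shown that the dimension factor in the covariance matrix bounds of concurrence can be replaced by spectral data of an explicit witness. The resulting bound dominates those of \cite{lfw,wmzc}, and on bound entangled states it can exceed them by an arbitrarily large factor. For $M\ge3$ we have found all entangled states that attain the earlier bound. We have also obtained a filtered bound that is exact on pure states, and a bound on genuine multipartite entanglement from two-body data.

Bound (\ref{main}) applies to the same states that (\ref{best}) detects, so the improvement lies in the amount of entanglement certified. We do not claim that it dominates bounds based on other information, such as the numerically optimized bounds of \cite{legendre,mkb}. Since Theorem 1 holds for every witness, it can equally be applied to criteria that detect states with $f\le0$.

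\end{document}
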